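# Absence of freezing in the weak coupling limit of the two-dimensional Randomly Coupled Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising spins on the square lattice with ferromagnetic second neighbor bonds and first neighbor bonds $\pm\lambda$ of random sign. Let $T_0$ be the Onsager temperature. We prove that at $T=T_0-a\lambda^{4/3}$, for every sufficiently large fixed $a$, the Edwards–Anderson parameter of the infinite system is $o(\lambda^{1/3})$ as $\lambda\to0$. Frozen ferromagnetic domains would give a value of order $\lambda^{1/3}$.

## Introduction and definition of the model

In two dimensions the Edwards–Anderson spin glass is believed to order only at $T=0$, and an arbitrarily weak random field destroys Ising ferromagnetism [1,2]. Lemke and Campbell [3,4] proposed that the Randomly Coupled Ferromagnet (RCF) escapes both obstructions. Its Hamiltonian is

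$$
\mathcal H=-\sum_{\text{second neighbors}}S_iS_j-\sum_{\text{first neighbors}}J_{ij}S_iS_j ,\tag{1}
$$

where the $J_{ij}=\pm\lambda$ are independent and both signs are equally likely. They concluded from simulations that large ferromagnetic domains form and freeze a little below $T_0=2.269\ldots$, for $\lambda$ up to about 1.

Parisi, Ruiz-Lorenzo and Stariolo [5] interpreted the freezing as a finite size crossover. The ground state calculations of Hartmann and Campbell [6] favored an ordered phase, whereas the larger simulations of Zhu, Ochoa and Katzgraber [7] found none. These results are numerical or heuristic. We know of no rigorous result on freezing in this model below $T_0$.

Here we prove that the domains do not freeze in the scaling limit $\lambda\to0$, $T\uparrow T_0$. The result concerns the model (1) itself, and the thermodynamic limit is taken first. It does not decide whether there is a transition at a fixed coupling such as $\lambda=0.5$.

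## General discussion of the model

Each sub-lattice, with its ferromagnetic bonds, is a copy of $\mathbb Z^2$. Calling the spins $\sigma_x$ and $\tau_x$, we have

$$
\mathcal H=-\sum_{x\sim y}(\sigma_x\sigma_y+\tau_x\tau_y)-\sum_x\sum_{u\in\{0,1\}^2}J_{x,u}\,\sigma_x\tau_{x-u}.
$$

Put $\beta=1/T$ and

$$
t=T_0-T>0,\qquad R=2\lceil 1/t\rceil,\qquad \lambda=\epsilon\,t^{3/4}.
$$

A pure sub-lattice has correlation length of order $R$ and spontaneous magnetization $m\asymp R^{-1/8}$. The random energy of a block of side $R$ is of order $\lambda Rm^2\asymp\epsilon$. Small $\epsilon$ is therefore the regime of well formed domains, much larger than $R$, on which the argument of [4] is based.

To *straighten* the bond $(x,u)$ means to replace $\sigma_x\tau_{x-u}$ by $\mu_x=\sigma_x\tau_x$. If all bonds are straightened and made Gaussian, we obtain the *bilayer*, with Boltzmann weight

$$
\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y(1+\mu_x\mu_y)+\sum_xh_x\mu_x\Big),\tag{2}
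$$

where the $h_x$ are independent, identically distributed centered Gaussians. In (2) a domain of constant $\mu$ can reverse both of its layers at no cost. Order thus requires an infinite domain.

We shall show that straightening has no effect in the scaling limit. We then exclude infinite domains, uniformly in $t$, by combining the Imry–Ma mechanism with planarity.

## Criteria for freezing

Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, with boundary $\partial\Lambda_n=\{|x|_\infty=n\}$, interior $\Lambda_n^\circ$ and translates $\Lambda_n(z)$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$.

Let $\bar\sigma_0^{(n)}$ be the conditional thermal mean of $\sigma_0$, given all spins outside $\Lambda_n^\circ$. Define

$$
Q_n=\sup\ \mathbb E\big\langle(\bar\sigma_0^{(n)})^2\big\rangle,\qquad Q=\lim_{n\to\infty}Q_n ,
$$

where the supremum runs over all periodic samples large enough to contain $\Lambda_{n+1}$. By Jensen's inequality $Q_n$ decreases with $n$.

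In any thermodynamic limit of periodic samples, the Edwards–Anderson parameter of the pure states is $\mathbb E\langle\langle\sigma_0\mid\text{tail}\rangle^2\rangle$. It is at most $Q$, again by Jensen's inequality. Freezing of large domains would give $Q\asymp m^2$.

**Theorem 1.** *There is $\epsilon_0>0$ such that the RCF satisfies*

$$
\lim_{M\to\infty}\ \limsup_{t\downarrow0}\ \frac{Q_{MR}}{m^2}=0
$$

*for every $0<\epsilon\le\epsilon_0$, uniformly on compact subsets of $(0,\epsilon_0]$. In particular $Q/m^2\to0$.*

Put $a_0=\epsilon_0^{-4/3}$. A diagonal argument gives a function $a(\lambda)\to\infty$ such that

$$
Q=o(\lambda^{1/3})\quad\text{uniformly for}\quad T_0-a(\lambda)\lambda^{4/3}\le T\le T_0-a_0\lambda^{4/3}.
$$

The theorem also controls the quantities measured in simulations. If the boxes around $i$ and $j$ are disjoint, then $\langle S_iS_j\rangle=\langle\bar S_i\bar S_j\rangle$. Hence $\mathbb E|\langle S_iS_j\rangle|\le Q_n$. The moment bound (6) below, with $p=6$, also gives $\mathbb E\langle S_iS_j\rangle^2\le Cm^3Q_n^{1/2}$. In the thermodynamic limit the sub-lattice magnetization $m_A$ and the overlap $q$ therefore obey

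$$
\mathbb E\langle m_A^2\rangle=o(m^2),\qquad \mathbb E\langle q^2\rangle=o(m^4).
$$

Smaller samples behave differently. With plus spins on $\partial\Lambda_{MR}$ we shall see that

$$
\mathbb E\langle\sigma_0\rangle^2\ge e^{-C(M)\epsilon^2}m^2 .\tag{3}
$$

For small $\epsilon$, such a sample looks fully frozen even when it is many correlation lengths across. The order is lost only at larger sizes.

For the bilayer no limit is needed.

**Theorem 2.** *The bilayer has $Q=0$ at every $T>0$, for every positive variance of $h$.*

## Techniques and proofs

Throughout, $t$ is small and $\epsilon\le1$. Constants do not depend on $t$ or $\epsilon$ unless this is stated. We write $A_n=\{n\le|x|_\infty\le2n\}$, and a circuit in an annulus always surrounds its center. We use the FKG and Griffiths–Ginibre inequalities freely.

### A. The pure model

Let $m_n$ be the magnetization at the origin of one pure layer with plus spins on $\partial\Lambda_n$. By [8, Theorem 1.3] and the exact solution, the characteristic length of its Fortuin–Kasteleyn (FK) representation is of order $R$. We use four known facts.

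* **(P1)** $m\asymp R^{-1/8}$ [9], and $m_n\le Cn^{-1/8}$ for $n\le R$ ([8, Theorem 1.4 and Sec. 2] with [10]).
* **(P2)** For $n\le R$ and any FK boundary condition on $\Lambda_{4n}$, there is a dual circuit in $A_n$ with probability at least $c$ [8, Sec. 2].
* **(P3)** For $n\ge R$ and any FK boundary condition on $\Lambda_{8n}$, the box $\Lambda_{4n}$ contains a dual path of diameter $n$ with probability at most $Ce^{-cn/R}$ [8, Sec. 2].
* **(P4)** On an even torus, $\langle(\sum_xa_x(\tau_x-\tau_{x-e}))^2\rangle\le\beta^{-1}\sum_xa_x^2$ for every unit vector $e$. This is the infrared bound [11].

The ratio $m/m_n$ is at least the probability that some open FK circuit in $\Lambda_n$ surrounds the origin and is joined to infinity. So (P3) gives $m/m_n\to1$ as $n/R\to\infty$.

**Lemma 1.** *Let $n=MR$. The laws of the spins in $\Lambda_n$ under any two spin boundary conditions on $\partial\Lambda_{n+2R}$ have ratio at most $e^{CM}$. This also holds for two layers with arbitrary additional interactions inside $\Lambda_n$.*

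*Proof.* Let $F(\xi,\zeta)$ be the logarithm of the partition function of one layer in the annulus, with outer spins $\xi$ and inner spins $\zeta$. By FKG, both $F(+,\zeta)-F(\xi,\zeta)$ and $F(\xi,\zeta)-F(-,\zeta)$ increase with $\zeta$. Each therefore oscillates by no more than their sum does, namely by $2F(+,+)-2F(+,-)$.

The quantity $e^{F(+,-)-F(+,+)}$ is the wired FK probability that the two boundaries are not connected. Chaining $O(M)$ circuits from (P2) bounds it below by $e^{-CM}$. ∎

**Lemma 2.** *Take $k\le4$ independent pure layers in $\Lambda_n$, $n\le MR$, with arbitrary boundary spins. Let $Y$ be a sum of terms $\sigma^1_{x_1}\cdots\sigma^k_{x_k}$, where $x_1,\dots,x_k$ are corners of one unit square, with at most four terms per square. Then, with $C=C(M)$,*

$$
\langle e^{\alpha Y}\rangle\le\exp\big(C|\alpha|n^{2-k/8}+C\alpha^2n^{4-k/4}\big),\qquad\alpha\in\mathbb R .
$$

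*Proof.* Let $G_j$ consist of $\partial\Lambda_n$ and the horizontal and vertical lines with coordinate in $-n+2^j\mathbb Z$. Let $Y_j$ be the mean of $Y$ given the spins on $G_j$. Then $Y_0=Y$, and $Y_j=\langle Y\rangle$ once $2^j\ge2n$.

By (P1), a term at distance $r$ from $G_j$ contributes at most $C(1+r)^{-k/8}$ to $Y_j$. Hence $|\langle Y\rangle|\le Cn^{2-k/8}$, and each cell of $G_{j+1}$ contributes at most $C2^{j(2-k/8)}$ to $Y_j$. Given the spins on $G_{j+1}$, the $O(n^24^{-j})$ cells are independent. Hoeffding's lemma gives

$$
\langle e^{\alpha(Y_j-Y_{j+1})}\mid G_{j+1}\rangle\le\exp\big(C\alpha^2n^22^{j(2-k/4)}\big).
$$

Multiplying over $j$ proves the claim. ∎

### B. From the RCF to the bilayer

In this subsection boxes have radius at most $MR$, and constants may depend on $M$. The method is the polynomial chaos expansion of [12]. For its counterpart, the critical random field Ising model, see also [13].

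Let $B_n$ be the set of bonds $e=(x,u)$ with $x\in(-n,n]^2$. It contains every random bond that touches $\Lambda_n^\circ$. Let $b_e$ be the spin product on $e$, straightened or not, and put $w=\tanh\beta\lambda$.

The couplings $g_e$ will be either $\pm\beta\lambda$, or Gaussian with variance $s^2$ chosen so that $\mathbb E\tanh^2g_e=w^2$. Thus $s\asymp w\asymp\epsilon R^{-3/4}$. For a probability measure $\nu$ on spins, set

$$
W_\nu(f)=\frac{\nu\big(f\,e^{\sum_eg_eb_e}\big)}{\prod_e\mathbb E\cosh g_e},\qquad W_\nu=W_\nu(1),
$$

with $e$ running over $B_n$. Then $\mathbb EW_\nu(f)=\nu(f)$, and the thermal average with the couplings switched on is $W_\nu(f)/W_\nu$. We write $W_\xi$ when $\nu$ is the law of two pure layers with boundary spins $\xi$.

In terms of two replicas, with $Y=\sum_eb^1_eb^2_e$,

$$
\mathbb EW_\nu(f)^2=c_*\,\nu^{\otimes2}\big(f^1f^2e^{\kappa Y}\big),\qquad0<c_*\le1 .\tag{4}
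$$

Here $\kappa=\operatorname{artanh}w^2$ for signs. For Gaussians, $\kappa=s^2$ and $c_*=1$.

By Lemma 2 with $k=4$, the variable $R^{-3/2}Y$ has bounded exponential moments of all orders, and $\mathbb EW_\xi^2\le e^{C\epsilon^2}$. This proves (3), because $m\le\mathbb E[W_+\langle\sigma_0\rangle]$ and the Cauchy–Schwarz inequality applies.

**Lemma 3.** *Fix $p<\infty$, and let $\|\cdot\|_p$ be the norm over the disorder.*

*(i) If $\nu$ is at most a constant times a mixture of pure two-layer measures on $\Lambda_n$, then $\|W_\nu\|_p+\|1/W_\nu\|_p\le C$.*

*(ii) Let $\Lambda_{2R}(z)\subset\Lambda_n$, and suppose all or none of its bonds are straightened. Then $\|W_\xi(f)\|_p\le C$ for $f=R^{1/8}\sigma_z$ and for $f=R^{1/4}\mu_z$.*

*Proof.* By Bonami–Nelson hypercontractivity, the $p$-norm is at most the 2-norm with $w$ or $s$ multiplied by $\sqrt{p-1}$. For the positive moments it therefore suffices to show, for each fixed $C_0$, that

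$$
|\nu^{\otimes2}(f^1f^2e^{\kappa Y})|\le C\qquad\text{for }0\le\kappa\le C_0R^{-3/2}.\tag{5}
$$

For $f=1$ this is Lemma 2.

In case (ii), the four layers tilted by $e^{\kappa Y}$ form a ferromagnet. By Griffiths–Ginibre, the absolute value of the tilted mean of $f^1f^2$ is at most its tilted mean in $\Lambda_R(z-x)$ with plus boundary spins, for every $x\in\Lambda_R^\circ$. Translate, and average over $x$. We obtain the tilted mean in $\Lambda_R$ of $R^{k/8}$ times the spatial average of a product of $k$ spins, with $k=2$ or $4$. Lemma 2 and Cauchy–Schwarz bound this mean, and (5) follows.

For negative moments we use a standard concentration argument [14,15]. The function $F=\log W_\nu$ is convex in the couplings, normalized to unit variance. By (4),

$$
\mathbb E[W_\nu^2|\nabla F|^2]\le CR^{-3/2}\nu^{\otimes2}(Ye^{\kappa Y})\le C.
$$

The Paley–Zygmund and Markov inequalities then show that $\mathcal A=\{W_\nu\ge\frac12,\ |\nabla F|\le C'\}$ has probability at least $c$ for some $C'$. The set $\{F\le-\log2-C'r\}$ is convex, and by convexity of $F$ it lies at distance at least $r$ from $\mathcal A$. Talagrand's inequality, or Gaussian concentration, bounds its probability by $c^{-1}e^{-r^2/16}$. ∎

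We apply this to a box inside a large sample. Fix the couplings outside the box, and let $\nu$ be the Gibbs measure with those inside switched off. It is a mixture of pure measures with weights $\nu(\xi)$. With the couplings switched on, the boundary spins have law $\nu(\xi)W_\xi/W_\nu$. For the box $\Lambda_{2R}(z)$ and $f=R^{1/8}\sigma_z$, Hölder's inequality gives

$$
R^{p/8}\,\mathbb E\langle|\bar\sigma_z^{(2R)}|^p\rangle=\mathbb E\sum_\xi\nu(\xi)\frac{|W_\xi(f)|^p}{W_\xi^{p-1}W_\nu}\le C_p .\tag{6}
$$

By Jensen's inequality the same bound holds for larger boxes.

Now let $n=MR$ and $\Lambda=\Lambda_{n+2R}$. The *modified sample* has Gaussian couplings on $B_{n+2R}$, and its bonds in $B_n$ are straightened. Inside $\Lambda_n$ it is the bilayer with $h_x=\sum_ug_{x,u}$.

Let $q_z$ be the thermal and disorder average of the squared conditional mean of $\sigma_z$, given the spins outside $\Lambda^\circ$. Let $\tilde q_z$ be the same quantity in the modified sample.

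**Proposition 4.** *For fixed $M$ we have $q_z\le\tilde q_z+o(R^{-1/4})$ as $t\to0$, uniformly in the sample size and in $z$ with $\Lambda_{2R}(z)\subset\Lambda_n$.*

*Proof.* With $f=R^{1/8}\sigma_z$ and the bonds of $B_{n+2R}$,

$$
R^{1/4}q_z=\mathbb E\sum_\xi\nu(\xi)\Phi_\xi,\qquad\Phi_\xi=\frac{W_\xi(f)^2}{W_\xi W_\nu}.
$$

The same formula holds for $\tilde q_z$, with the same $\nu$. By Lemma 3, $\Phi_\xi$, $1/W_\xi$ and $1/W_\nu$ are bounded in $L^2$. So it suffices to show that, along any sequence of choices of $(\nu,\xi,z)$ with $t\to0$, the triple $(W_\xi(f),W_\xi,W_\nu)$ has the same limit laws in the two models. Write $W_\rho(\phi)$ for any one of its entries.

*From signs to Gaussians.* We have

$$
W_\rho(\phi)=\Theta\sum_Ic_I\prod_{e\in I}\frac{\tanh g_e}{w},\qquad c_I=w^{|I|}\rho\Big(\phi\prod_{e\in I}b_e\Big),
$$

where $\Theta=\prod_e(\cosh g_e/\mathbb E\cosh g_e)$. For signs $\Theta=1$. For Gaussians it has mean 1 and variance $O(s^4R^2)\to0$.

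The coefficients $c_I$ are the same in both cases. By (5), $\sum_I4^{|I|}c_I^2\le C$, so truncation at degree $d$ costs at most $C2^{-d}$ in $L^2$. Applying (4) to the bonds other than $e$ gives

$$
\sum_{I\ni e}c_I^2\le Cw^2\|\phi\|_\infty^2\le CR^{-5/4}.
$$

The invariance principle [16, Theorem 2.1] concerns multilinear polynomials of bounded degree and variance in which these sums tend to zero uniformly in $e$. It says that their limit laws are the same for all independent inputs with mean 0, variance 1 and bounded third absolute moment. Apply it to linear combinations of the three truncated polynomials, and let $d\to\infty$.

*Straightening.* Use the same Gaussians before and after straightening, and call the two partition functions $W$ and $\tilde W$. Let $Y_{ij}=\sum_eb^1_eb^2_e$, where $i,j\in\{0,1\}$ indicate whether $B_n$ is straightened in the first and in the second replica. Then

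$$
\mathbb E\big(W_\rho(\phi)-\tilde W_\rho(\phi)\big)^2=\sum_{i,j}(-1)^{i+j}\rho^{\otimes2}\big(\phi^1\phi^2e^{s^2Y_{ij}}\big).
$$

We have $Y_{i0}-Y_{i1}=\sum_{e\in B_n}a_e(\tau^2_{x-u}-\tau^2_x)$, where the signs $a_e$ depend only on the other three layers. Given the boundary spins, $\tau^2$ is independent of those layers. By Lemma 1 its law on $\Lambda_n$ is at most $C$ times its law on a large torus. So (P4) gives $\rho^{\otimes2}((Y_{i0}-Y_{i1})^2)\le CR^2$.

By Lemma 2 and Cauchy–Schwarz, the last display is at most

$$
C\|\phi\|_\infty^2s^2R\le CR^{-1/4}.\qquad∎
$$

### C. Clusters of the bilayer

In the bilayer, open each edge with $(\sigma_x,\tau_x)=(\sigma_y,\tau_y)$ independently with probability $1-e^{-4\beta}$. Call the set of open edges $\omega$, and split it into $\omega^+$ and $\omega^-$ according to the value of $\mu$. By (2), reversing both layers on a cluster that contains no fixed spin preserves the joint weight. This representation and its FKG property are known from the double Ising and six-vertex models [17–19]. We include the short proof with a field.

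Order the configurations $X=(\mu,\omega)$ so that going up increases $\mu$ and $\omega^+$ and decreases $\omega^-$. Let $U$ be a finite set of vertices. The *configuration outside $U$* consists of $\mu$ off $U$ and of $\omega$ on the edges that do not touch $U$. Given it, the remaining variables have weight

$$
e^{\sum h_x\mu_x}\,(e^{2\beta}-e^{-2\beta})^{|\omega|}\,e^{-2\beta N}\,2^{k(\omega)}.\tag{7}
$$

Here $N$ counts closed edges with equal $\mu$ at both ends, and $k(\omega)$ counts clusters. The boundary condition consists of the boundary values of $\mu$ and of the wirings induced by $\omega^+$ and $\omega^-$. It inherits the order above.

The largest boundary condition is plus and fully wired. The smallest is minus and fully wired. They correspond to boundary spins $(\sigma,\tau)=(+,+)$ and $(+,-)$. We denote the resulting measures on $\Lambda_L$ by $P_L^\pm$. The map $(\tau,h)\mapsto(-\tau,-h)$ exchanges them.

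**Lemma 5.** *The measure (7) is positively associated, and it increases stochastically with $h$ and with the boundary condition.*

*Proof.* Sum over $\omega$. Given the other values of $\mu$, the odds of $\mu_x=+$ are

$$
e^{2h_x}\,\frac{\big\langle\cosh\big(2\beta\sum_{y\sim x,\ \mu_y=+}\sigma_y\big)\big\rangle_+}{\big\langle\cosh\big(2\beta\sum_{y\sim x,\ \mu_y=-}\sigma_y\big)\big\rangle_-}.
$$

Here $\langle\cdot\rangle_\pm$ is the zero field Ising model with coupling $2\beta$ on $\{\mu=\pm\}\setminus\{x\}$, with wired vertices identified. Each hyperbolic cosine is a combination of spin products with nonnegative coefficients. By Griffiths' inequalities the odds increase with $\mu$, with $h$ and with the boundary condition. Holley's criterion now proves the lemma for the marginal law of $\mu$.

Given $\mu$, the sets $\omega^\pm$ are independent FK configurations on $\{\mu=\pm\}$. Their joint law is positively associated in our order, and it increases with $\mu$ and with the boundary condition. Conditioning on $\mu$ completes the proof. ∎

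It follows that $P_L^+$ decreases with $L$ and $P_L^-$ increases. Every conditional law (7) in a box lies between the two extreme measures of that box.

Let $\mathcal C_n$ be the event that $\omega^+$ contains a circuit in $A_n$. Let $\mathcal R_n$ be the event that $\omega^+$ joins $\partial\Lambda_n$ to $\partial\Lambda_{2n}$. We use two properties of circuits.

* **Screening.** Inside the outermost $\omega^+$ circuit, the boundary condition is the largest one. Conditioned on $\mathcal C_n$, any measure (7) on $\Lambda_L$ therefore dominates $P_L^+$ on $\Lambda_n$.
* **Chaining.** If $z,z'$ are neighbors in $2\ell\mathbb Z^2$, then circuits in $A_\ell(z)$ and $A_\ell(z')$ intersect. Indeed the closed regions they bound meet, and neither contains the other. Circuits placed along a large square thus combine into one large circuit.

**Lemma 6.** *There is a universal increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For each $\eta>0$ there is an integer $K$ such that, for even $n$, $L\ge4n$ and any i.i.d. fields, possibly constant,*

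$$
\mathbb EP^+_L(\mathcal C_n)\ge\psi\big(\mathbb EP^+_{KL}(\mathcal R_n)\big)-\eta,\qquad
\mathbb EP^-_{KL}(\mathcal C_n)\ge\psi\big(\mathbb EP^-_L(\mathcal R_n)\big)-\eta .
$$

*Proof.* Köhler-Schindler and Tassion [20, Theorem 1] consider bond percolation that is positively associated and invariant under the symmetries of $\mathbb Z^2$. They prove that the probability of crossing a rectangle the long way is at least a homeomorphic image of the probability of crossing it the short way. The homeomorphism depends only on the aspect ratio.

Apply this to the four $4n\times n$ rectangles that cover $A_n$. With the square root trick it gives $P(\mathcal C_n)\ge\psi(P(\mathcal R_n))$ for every such percolation $P$.

Now select each horizontal and vertical lattice line independently with probability $1/(\sqrt KL)$. Wire the selected lines plus for the first inequality, or minus for the second, and sample (7) in each cell. The averaged law of $\omega^+$ is invariant. It is positively associated by Lemma 5 and Harris' inequality. With probability $1-O(K^{-1/2})$ the cell of the origin lies between $\Lambda_L$ and $\Lambda_{KL}$. Monotonicity in the volume and uniform continuity of $\psi$ finish the proof. ∎

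At $h=0$, $m_L$ is the probability under $P_L^+$ that the origin is joined to $\partial\Lambda_L$. Hence $m_L\le P_L^+(\mathcal R_n)\,m_n$. Letting $L\to\infty$ in Lemma 6, we obtain

$$
P^+_\infty(\mathcal C_n)\ge\psi(m/m_n)\qquad\text{at }h=0.\tag{8}
$$

From now on $n,\ell,r,L$ are multiples of $R$.

**Lemma 7.** *With or without disorder, $\mathbb E[-\log P^-_{4n}(\mathcal C_n)]\le Cn/R$ for $n\ge20R$.*

*Proof.* Let $\nu$ be $P^-_{4R}$ at $h=0$. By (8), (P1) and Lemma 1, $\nu(\mathcal C_R)\ge c$. With disorder,

$$
P^-_{4R}(\mathcal C_R)=\nu(\mathcal C_R)\,W_{\nu(\cdot|\mathcal C_R)}/W_\nu .
$$

Its logarithm has bounded mean by Lemma 3(i). Now chain $O(n/R)$ translates of $\mathcal C_R$ and use Lemma 5. ∎

### D. The effect of a uniform field

The Imry–Ma argument controls averages of $\mu$, whereas we need connection probabilities. The next lemma links the two, uniformly in $t$.

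Put $\mathcal M_n=R^{-7/4}\sum_{x\in\Lambda_n^\circ}\mu_x$. Let $P^-_{L,v}$ be $P_L^-$ with $vR^{-7/4}$ added to every $h_x$.

**Lemma 8.** *There are $v>0$ and $\epsilon_0>0$ such that $\mathbb EP^-_{4n,v}(\mathcal C_n)\to1$ as $n/R\to\infty$, uniformly in $t$ and in $\epsilon\le\epsilon_0$.*

*Proof.* In the first three steps $h=0$.

*Step 1. We show that*

$$
P^+_\infty(\mathcal C_n^c)\le Ce^{-c_0n/R}.\tag{9}
$$

Call $z\in2\ell\mathbb Z^2$ good if $A_\ell(z)$ contains an $\omega$ circuit of either sign. This depends on the spins only through the products $\sigma_x\sigma_y$ and $\tau_x\tau_y$ in $\Lambda_{2\ell}(z)$.

Represent each layer by its own FK configuration, and condition on these outside $\Lambda_{8\ell}(z)$. Fix $\delta>0$ and take $\ell/R$ large. By (P3) and the standard monotone coupling, each conditional FK law can be coupled to the infinite volume law so that, with probability $1-\delta$, the two share an open circuit around $\Lambda_{2\ell}(z)$ and agree inside it.

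Inside such a circuit, the spin products are determined by the local FK configuration and by relative cluster signs, which are independent of everything else. So disjoint boxes, examined one after another, each have these FK circuits and a good center with conditional probability at least $P^+_\infty(\mathcal C_\ell)-2\delta$. By (8) this is as close to 1 as we wish.

Fix $\ell/R$ large. By Peierls' argument and chaining, except with probability $Ce^{-c_0n/R}$, the annulus $A_n$ contains an $\omega$ circuit whose cluster surrounds arbitrarily large boxes. This is then the only infinite cluster. Its sign is plus, because $m>0$ and ergodicity imply that $\omega^+$ percolates almost surely.

*Step 2. For every large fixed $\ell/R$ there are $v>0$ and $L'/R$, independent of $t$, with*

$$
P^-_{L',v}(\mathcal C_\ell)\ge c_1:=\tfrac12\psi(\tfrac14).\tag{10}
$$

Screening, Lemma 7 and Jensen's inequality give

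$$
\log P^-_{4L}(e^{v\mathcal M_L})\ge vR^{-7/4}|\Lambda_L^\circ|\,m^2-CL/R .
$$

The left side is convex in $v$ and vanishes at $v=0$. Hence, in the tilted measure, some $\mu_x$ with $x\in\Lambda_L$ has mean at least $m^2(1-CR/(vL))$. Given $v$, take $L/R$ large. Monotonicity in the volume and in the field then gives $P^-_{6L,v}(\mu_x)\ge\frac34m^2$ for all $x\in\Lambda_\ell$.

Let $P'$ be this measure with the field removed in $\Lambda_{2\ell}^\circ$. By Lemma 2 with $k=2$, the removal changes the mean of $\mathcal M_{\ell/2}$ by at most $C(\ell/R)\,v$, whatever $L$ is. We choose $v$ small enough, before choosing $L$, to obtain a site $x\in\Lambda_{\ell/2}$ with $P'(\mu_x)\ge m^2/2$.

Conditioning on the configuration outside $\Lambda_\ell^\circ$ gives

$$
P'(\mu_x;\mathcal R_\ell)\le m_{\ell/2}^2\,P'(\mathcal R_\ell)\le2m^2P'(\mathcal R_\ell).
$$

We claim that $P'(\mu_x;\mathcal R_\ell^c)\le0$. Reveal the configuration outside $\Lambda_{2\ell}^\circ$, and the $\omega^+$ clusters of $\partial\Lambda_{2\ell}$ together with the edges touching them. This determines $\mathcal R_\ell$. If that event fails, $x$ is unrevealed.

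In the variables $\sigma$ and $\tau'=-\tau$, the unrevealed system is a ferromagnet. A closed edge from $y$ to a revealed plus vertex has weight proportional to $e^{\beta\sigma_y\tau'_y}$. The minus boundary vertices and their wirings only impose equalities between spins. Griffiths' inequality gives $\langle\sigma_x\tau'_x\rangle\ge0$, which proves the claim.

Thus $P^-_{6L,v}(\mathcal R_\ell)\ge P'(\mathcal R_\ell)\ge\frac14$, and Lemma 6 yields (10).

*Step 3.* Let $n\gg L'$ and $P=P^-_{4n,v}$. Condition on the configuration in $\Lambda_{2n}$, and chain translates of $\mathcal C_\ell$ along a square of radius about $3n$. By (10), the conditional probability of $\mathcal C_{2n}$ is always at least $c_1^{Cn/\ell}$. Screening and (9) give

$$
c_1^{Cn/\ell}\,P(\mathcal C_n^c)\le P(\mathcal C_n^c\cap\mathcal C_{2n})\le P^+_\infty(\mathcal C_n^c)\le Ce^{-c_0n/R}.
$$

Since $c_1$ is universal, we may fix $\ell/R$ in Step 2 so large that $P(\mathcal C_n^c)\le Ce^{-c_0n/2R}$. This fixes $v$.

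*Step 4.* Fix $n_0/R$ large, and let $\nu=P^-_{4n_0,v}$ at $h=0$. Now switch on the disorder. Lemma 2, (4) and Cauchy–Schwarz give $\mathbb E(W_\nu-1)^2\le C(n_0/R)\epsilon^2$. Splitting according to whether $W_\nu\ge\frac12$, we get

$$
\mathbb EP^-_{4n_0,v}(\mathcal C_{n_0}^c)\le2\nu(\mathcal C_{n_0}^c)+4C(n_0/R)\epsilon^2=:\delta_0 .
$$

Choosing $n_0/R$ and then $\epsilon_0$ makes $\delta_0$ as small as we wish.

Take $k$ translates of $\mathcal C_{n_0}$ whose boxes of radius $4n_0$ are disjoint. By Lemma 5 and independence of the fields, they all fail with averaged probability at most $\delta_0^k$. Peierls' argument and chaining complete the proof. ∎

### E. The influence of the boundary

Since $Q_n$ decreases with $n$, it suffices to prove Theorem 1 along a subsequence of any given sequence with $t\to0$ and $\epsilon$ in a compact subset of $(0,\epsilon_0]$. Fix such a sequence. Limits without a subscript are taken along it, with all ratios such as $n/R$ held fixed.

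The next lemma is the Aizenman–Wehr argument [2], in the form used by Aizenman and Peled [21], carried out at scale $R$.

**Lemma 9.** *Fix $n/R$ and $v>0$, and let*

$$
\Gamma_L=\log\frac{P_L^+(e^{v\mathcal M_n})}{P_L^-(e^{v\mathcal M_n})}\ge0 .
$$

*Then $\limsup\mathbb E\Gamma_L\to0$ as $L/R\to\infty$.*

*Proof.* Let $D(h)=P_L^+(\mathcal M_n)-P_L^-(\mathcal M_n)\ge0$. Let $h^{v'}$ be $h$ shifted by $v'R^{-7/4}$ on $\Lambda_n^\circ$. Then

$$
\Gamma_L=\int_0^vD(h^{v'})\,dv' .\tag{11}
$$

For $n=MR$, the density of the law of $h^{v'}$ with respect to that of $h$ has $p$-th moment at most

$$
\exp(Cp^2v'^2M^2/\epsilon^2).\tag{12}
$$

Put $d_L=R^{1/4}(P_L^+(\mu_0)-P_L^-(\mu_0))$. This is nonnegative and decreases with $L$. By Lemma 3, $\mathbb Ed_{2R}^2\le C$. Pass to a subsequence along which $\delta(M)=\lim\mathbb Ed_{MR}$ exists for all $M\ge2$. Let $\delta=\inf_M\delta(M)$, and suppose that $\delta>0$.

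Given $\eta>0$, choose $M_1$ with $\delta(M_1)\le(1+\eta)\delta$. For this part of the proof take $n=MR$ with $M\gg M_1$, and $L=4n$. Let $D'$ be $R^{-2}$ times the sum of the translates of $d_{M_1R}$ over $\Lambda_n^\circ$. Monotonicity in the volume and finite range dependence give $D\le D'$ and

$$
\liminf\mathbb ED\ge4M^2\delta,\qquad\limsup\mathbb ED'\le4M^2(1+\eta)\delta,\qquad\operatorname{Var}D'\le CM^2M_1^2 .
$$

Apply Markov's inequality to $D'-D$ and Chebyshev's inequality to $D'$. This gives

$$
\limsup\mathbb P(D<2M^2\delta)\le4\eta+CM_1^2/(M\delta)^2 .
$$

So the left side tends to zero as $M\to\infty$.

Fix any $K$ and take $v=K/M$. By (12) the same conclusion holds for $D(h^{v'})$, uniformly in $v'\le v$. Then (11) gives $\liminf\mathbb E\Gamma_{4n}\ge KM\delta$ for large $M$.

On the other hand, screening gives $\Gamma_{4n}\le-\log P^-_{4n}(\mathcal C_n)$. By Lemma 7, $\mathbb E\Gamma_{4n}\le CM$. Since $K$ is arbitrary, this is a contradiction, and $\delta=0$.

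Now return to fixed $n/R$ and $v$. Since $\delta=0$, we have $\limsup\mathbb ED\to0$ as $L/R\to\infty$. Also $D$ is bounded in $L^2$, so it tends to zero in $L^{3/2}$. Hölder's inequality, (11) and (12) prove the lemma. ∎

**Lemma 10.** *Fix $r/R$. Let $\Delta_L$ be the total variation distance between the laws of $X$ on $\Lambda_r$ under $P_L^+$ and $P_L^-$. Then $\limsup\mathbb E\Delta_L\to0$ as $L/R\to\infty$.*

*Proof.* Let $X_r$ be the restriction of $X$ to $\Lambda_r$, and let $\varrho(X_r)$ be the density of the first law with respect to the second. Let $\mathcal B^\pm$ be the event that all edges of $\partial\Lambda_L$ lie in $\omega^\pm$. By Bayes' formula, $\varrho$ is proportional to

$$
P^+_{L+1}(\mathcal B^+\mid X_r)\big/P^+_{L+1}(\mathcal B^-\mid X_r).
$$

It is therefore increasing, by Lemma 5.

Take $n>r$ and $L>4n$. With $v$ from Lemma 8, put $\Psi=e^{v\mathcal M_{4n}}$, and let $P$ be $P_L^-$ tilted by $\Psi$. Lemma 5 gives $P_L^+(\Psi\mid X_r)\ge P_L^-(\Psi\mid X_r)$, so $P_L^+(\Psi)\ge P_L^-(\varrho\Psi)$. Moreover $P(\cdot\mid\mathcal C_n)$ dominates $P_L^+$ on $\Lambda_r$, by screening. Hence

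$$
\frac{P_L^+(\Psi)}{P_L^-(\Psi)}\ge P(\varrho)\ge P(\mathcal C_n)\,P_L^+(\varrho)\ge P^-_{4n,v}(\mathcal C_n)\,(1+4\Delta_L^2).
$$

The last step uses $P_L^+(\varrho)=1+P_L^-((\varrho-1)^2)$.

By Lemma 8, $P^-_{4n,v}(\mathcal C_n)$ is close to 1 in probability when $n/R$ is large. By Lemma 9, the left side then tends to 1 in probability as $L/R\to\infty$. ∎

**Proposition 11.** *Let $\theta_\ell$ be the averaged probability, under $P^+_\ell$, that $\omega^+$ joins $\partial\Lambda_{2R}$ to $\partial\Lambda_\ell$. Along a subsequence, $\lim\theta_\ell\to0$ as $\ell/R\to\infty$.*

*Proof.* Pass to a subsequence along which all the limits $\lim\theta_\ell$ exist. They decrease with $\ell/R$ to some $\theta$. Suppose that $\theta>0$.

Place $k$ disjoint boxes $\Lambda_\ell(z)$ in $\Lambda_r$, and take $L\ge8r$. Let $N$ count the centers $z$ for which $\omega^+$ joins $\Lambda_{2R}(z)$ to $\partial\Lambda_{2r}$. Lemma 5 and independence of the fields give

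$$
\mathbb EP_L^+(N)\ge k\theta_{2L},\qquad\mathbb EP_L^+(N^2)\le k+k^2\theta_\ell^2 .
$$

By Cauchy–Schwarz,

$$
\liminf\mathbb EP_L^+(\mathcal R_r)\ge\frac{\theta^2}{1/k+\lim\theta_\ell^2}.
$$

Choose $\ell/R$, $k$ and $r/R$ so that the right side is close to 1. Lemma 6 then gives $\liminf\mathbb EP_L^+(\mathcal C_r)\ge0.9$ for every $L\ge8r$.

By symmetry and monotonicity in the volume, under $\mathbb EP_L^-$ the annulus $A_r((2r,0))$ contains an $\omega^-$ circuit with limiting probability at least $0.9$. Such a circuit would intersect any circuit in $A_r$, so it excludes $\mathcal C_r$. Thus $\limsup\mathbb EP_L^-(\mathcal C_r)\le0.1$ for every such $L$. This contradicts Lemma 10. ∎

### F. Proof of the theorems

The rest of the sample imposes arbitrary spins on the boundary of a box, and such boundary conditions are not covered by Lemma 5. We handle them by comparing a surface cost with a volume cost.

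*Proof of Theorem 1.* Fix $\eta>0$. By Proposition 11 we can choose $\ell/R$ so that $2(2\theta_\ell)^\eta\le e^{-1}$ eventually along the subsequence.

Tile $\Lambda_n$, with $n=j\ell=MR$, by $k=j^2$ boxes $\Lambda_\ell(z)$. Consider the modified sample of Proposition 4, with $\omega$ defined on $\Lambda_n$. Let $E_z$ be the event that $\omega$ joins $\partial\Lambda_{2R}(z)$ to $\partial\Lambda_\ell(z)$. Let $E$ be the event that at least $\eta k$ of the $E_z$ occur.

First switch off the couplings in $B_{n+2R}\setminus B_n$, and call the resulting measure $\nu$. By Lemma 1, replacing the spins on $\partial\Lambda_{n+2R}$ by $(+,+)$ changes probabilities in $\Lambda_n$ by a factor at most $e^{CM}$.

After this replacement Lemma 5 applies. Given the configuration outside $\Lambda_\ell^\circ(z)$, a plus connection is at most as likely as under the plus measure of that box, and likewise for minus. The sum of these two bounds has mean $2\theta_\ell$, and the sums for different boxes are independent. Therefore

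$$
\mathbb E\,\nu(E)\le e^{CM}2^k(2\theta_\ell)^{\eta k}\le e^{CM-k}.
$$

Now restore the missing couplings, and let $W_\nu$ refer to them. They fill $O(M)$ boxes of radius $R$. Restoring one box at a time writes $W_\nu$ as a product of $O(M)$ factors, each covered by Lemma 3(i). So $\mathbb E|\log W_\nu|\le CM$, and

$$
\mathbb E\langle1_E\rangle\le\mathbb P(W_\nu<e^{-k/2})+e^{k/2}\,\mathbb E\,\nu(E)\le CM/k+e^{CM-k/2}.
$$

Since $M=j\ell/R$ and $k=j^2$, this is less than $\eta$ for large $j$. Some center $z$ then has $\mathbb E\langle1_{E_z}\rangle\le2\eta$.

If $E_z$ fails, the cluster of $z$ lies inside $\Lambda_\ell^\circ(z)$ and can be reversed at no cost. Also, $E_z$ does not depend on the spins in $\Lambda_{2R}^\circ(z)$. For any spins $\xi$ on $\partial\Lambda_{n+2R}$ we thus have

$$
\langle\sigma_z\rangle^\xi=\langle\sigma_z1_{E_z}\rangle^\xi=\langle\bar\sigma_z^{(2R)}1_{E_z}\rangle^\xi .
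$$

By Cauchy–Schwarz and (6) with $p=4$,

$$
\tilde q_z\le\mathbb E\langle(\bar\sigma_z^{(2R)})^21_{E_z}\rangle\le C\sqrt\eta\,R^{-1/4},
$$

where $C$ does not depend on $M$ or $\eta$. Proposition 4 transfers this bound to the RCF.

Finally, $\Lambda_{n+2R}\subset\Lambda_{3n}(z)$, and the disorder average on a periodic sample is translation invariant. Hence $\limsup R^{1/4}Q_{3n}\le C\sqrt\eta$. Since $m^2\asymp R^{-1/4}$ and $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 2.* Set $R=2$, and let constants depend on $T$ and on the variance of $h$. Lemmas 5 and 6 hold at every temperature. Lemma 7 holds because forcing a fixed circuit into $\omega^+$ costs at most $C\sum(1+|h_x|)$ in logarithmic probability, the sum running along the circuit.

The proof of Lemma 9 then gives $\mathbb Ed_L\to0$. By monotone coupling, the laws of $\mu$ on any fixed box under $P_L^+$ and $P_L^-$ become equal as $L\to\infty$. This can replace Lemma 10 in Proposition 11, since an $\omega^\pm$ circuit is in particular a circuit of sites with $\mu=\pm$.

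The preceding proof now applies without switching off any coupling. We use the trivial cost $e^{Cn}$ of changing the boundary spins, and $|\bar\sigma_z|\le1$ in place of (6). ∎

## Conclusions

In the weak coupling scaling limit, the RCF has neither spin glass order nor sub-lattice magnetization on the scale of its local order. This holds however large the ferromagnetic domains are compared with the thermal correlation length. Samples of intermediate size can look frozen, by (3), and larger samples lose that order. In this regime the frozen domain picture of [4] fails, and the loss of order with increasing size proposed in [5,7] is a theorem.

Two questions remain open. For the RCF we have shown $Q=o(m^2)$, which is weaker than $Q=0$. In addition, our comparison with the bilayer requires $T$ close to $T_0$. At lower temperatures the unstraightened bonds should couple neighboring domains strongly, and the problem then resembles that of the two-dimensional Edwards–Anderson model.

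## References

[1] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[3] N. Lemke and I. A. Campbell, Phys. Rev. Lett. **76**, 4616 (1996).

[4] N. Lemke and I. A. Campbell, arXiv:cond-mat/9904397.

[5] G. Parisi, J. J. Ruiz-Lorenzo and D. A. Stariolo, arXiv:cond-mat/9801215.

[6] A. K. Hartmann and I. A. Campbell, arXiv:cond-mat/0003042.

[7] Z. Zhu, A. J. Ochoa and H. G. Katzgraber, Phys. Rev. B **97**, 174425 (2018).

[8] H. Duminil-Copin and I. Manolescu, *Planar random-cluster model: scaling relations*, arXiv:2011.15090.

[9] C. N. Yang, Phys. Rev. **85**, 808 (1952).

[10] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] F. Caravenna, R. Sun and N. Zygouras, arXiv:1312.3357.

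[13] J. Ding, F. Huang and A. Xia, arXiv:2310.12141.

[14] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995).

[15] G. R. Moreno Flores, Ann. Probab. **42**, 1635 (2014).

[16] E. Mossel, R. O'Donnell and K. Oleszkiewicz, Ann. Math. **171**, 295 (2010).

[17] M. Lis, arXiv:1909.07351.

[18] A. Glazman and P. Lammers, arXiv:2306.01527.

[19] T. Alcalde López, L. Heeney and M. Lis, arXiv:2602.05886.

[20] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, arXiv:2011.04618.

[21] M. Aizenman and R. Peled, arXiv:1808.08351.
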